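\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\n}{\underline n}
\newcommand{\p}{\mathbf p}
\newcommand{\La}{\mathscr L_\alpha}
\newcommand{\Li}{\mathscr L^\infty}
\newcommand{\HH}{\mathcal H}
\newcommand{\PP}{\mathcal P}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diam}{diam}

\title{The exact Hausdorff and packing measures of stable looptrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Curien and Kortchemski proved that the stable looptree $\La$, $\alpha\in(1,2)$, has Hausdorff dimension $\alpha$. We show that its Hausdorff measure with gauge $r^\alpha\log\log(1/r)$ is almost surely $\lambda_\alpha$ times its mass measure, where $-\lambda_\alpha$ is the largest real zero of the Mittag-Leffler function $E_\alpha$. Its packing measure with gauge $r^\alpha(\log\log(1/r))^{1-\alpha}$ is $\alpha^\alpha(\alpha-1)^{1-\alpha}$ times the mass measure. We also find the exact asymptotics of the masses of small balls, at typical points and at the worst points, and the dimensions of the sets of thick and thin points. The proofs rest on an explicit formula for the law of the mass of a ball.
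\end{abstract}

\section{Introduction}

In this paper we study the fine fractal structure of the stable looptrees $\La$ of Curien and Kortchemski \cite{CK}. These random compact metric spaces are built from the normalized excursion of a spectrally positive $\alpha$-stable L\'evy process by turning every jump into a circle. They are scaling limits of discrete looptrees and of Boltzmann dissections \cite{CK}, and they enter the construction of the scaling limit of planar maps with large faces \cite{CMR}. The space $\La$ carries a natural probability measure $\nu$, the \emph{mass measure}, which is the image of Lebesgue measure under the coding. By \cite[Theorem 1.1]{CK}, the Hausdorff dimension of $\La$ is $\alpha$. We determine its exact Hausdorff measure and its exact packing measure, including the multiplicative constants.

\begin{center}
Throughout, $\alpha\in(1,2)$ is fixed and balls are closed.
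\end{center}

\paragraph*{Hausdorff and packing measures.}
For small $r>0$, set
\[
h(r)=r^\alpha\log\log(1/r),\qquad g(r)=r^\alpha\big(\log\log(1/r)\big)^{1-\alpha}.
\]
Let $\HH^h$ be the Hausdorff measure built from the sums $\sum h(\diam A_i)$ over coverings, and $\PP^g$ the packing measure built from the sums $\sum g(2r_i)$ over families of disjoint balls of radii $r_i$ (see Section~\ref{sec:packing}). The Mittag-Leffler functions are
\[
E_{\alpha,\beta}(z)=\sum_{k\ge0}\frac{z^k}{\Gamma(\alpha k+\beta)},\qquad E_\alpha=E_{\alpha,1}.
\]
As $x\to+\infty$, one has $E_\alpha(x)\sim\alpha^{-1}\exp(x^{1/\alpha})$ and $E_\alpha(-x)\sim 1/(\Gamma(1-\alpha)x)$, see \cite[Chapter 3]{GKMR}. Since $\Gamma(1-\alpha)<0$, we may define
\[
\lambda_\alpha=\min\{x>0:E_\alpha(-x)=0\},\qquad \kappa_\alpha=\frac{(\alpha-1)^{\alpha-1}}{\alpha^\alpha}.
\]
For instance $\lambda_{3/2}\approx2.11$.

\begin{theorem}[Exact measures]\label{thm:main}
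Almost surely, for every Borel set $A\subset\La$,
\[
\HH^h(A)=\lambda_\alpha\,\nu(A)\qquad\text{and}\qquad\PP^g(A)=\kappa_\alpha^{-1}\,\nu(A).
\]
\end{theorem}

In particular the mass measure is determined by the metric. Kortchemski and Marzouk \cite{KM}, who computed the dimensions of general L\'evy looptrees, list the exact Hausdorff and packing measures of these spaces among their open questions. Theorem~\ref{thm:main} answers this question in the stable case. We do not treat other L\'evy looptrees.

\paragraph*{Masses of small balls.}
The closest earlier work is that of Archer \cite{Arc21}. She proved that for $\nu$-almost every $x$, the ratio $\nu(B(x,r))/r^\alpha$ eventually lies between constant multiples of $(\log\log\frac1r)^{-\alpha}$ and $(\log\log\frac1r)^{(4\alpha-3)/(\alpha-1)}$. She also showed that it reaches the orders $(\log\log\frac1r)^{1-\alpha}$ and $\log\log\frac1r$ at arbitrarily small radii, and obtained the same bounds for the infimum and the supremum over $x$, with $\log$ in place of $\log\log$. The next two theorems close these four gaps and give the constants.

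\begin{theorem}[Typical points]\label{thm:lil}
Almost surely, for $\nu$-almost every $x\in\La$,
\[
\limsup_{r\to0}\frac{\nu(B(x,r))}{h(2r)}=\frac1{\lambda_\alpha},\qquad
\liminf_{r\to0}\frac{\nu(B(x,r))}{g(2r)}=\kappa_\alpha .
\]
\end{theorem}

\begin{theorem}[Heaviest and lightest balls]\label{thm:unif}
Almost surely,
\[
\lim_{r\to0}\frac{\sup_{x\in\La}\nu(B(x,r))}{(2r)^\alpha\log(1/r)}=\frac{\alpha}{\lambda_\alpha},\qquad
\lim_{r\to0}\frac{\inf_{x\in\La}\nu(B(x,r))}{(2r)^\alpha(\log(1/r))^{1-\alpha}}=\kappa_\alpha\,\alpha^{1-\alpha}.
\]
\end{theorem}

Between these two regimes we obtain the whole dimension spectrum.

\begin{theorem}[Thick and thin points]\label{thm:spec}
Almost surely, for every $a\in(0,\alpha)$, the two subsets of $\La$
\[
\Big\{x:\limsup_{r\to0}\frac{\nu(B(x,r))}{(2r)^\alpha\log(1/r)}\ge\frac a{\lambda_\alpha}\Big\},\qquad
\Big\{x:\liminf_{r\to0}\frac{\nu(B(x,r))}{(2r)^\alpha(\log(1/r))^{1-\alpha}}\le\kappa_\alpha a^{1-\alpha}\Big\}
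\]
have Hausdorff dimension $\alpha-a$.
\end{theorem}

\paragraph*{Folding the loops.}
The constants come from an exact computation. A point with coordinate $a$ on a loop of length $\Delta$ is at distance $\min(a,\Delta-a)$ from the base of the loop, and the map $a\mapsto2\min(a,\Delta-a)$ preserves Lebesgue measure on $[0,\Delta]$. By folding all the loops in this way, we show that the profile of distances from the root has the same law as the occupation measure of half the coding excursion (Lemma~\ref{lem:fold}). It follows that the mass $V_r$ of the ball of radius $r$ around a typical point of a stationary looptree satisfies
\begin{equation}\label{eq:law}
\E\big[e^{-\lambda V_r}\big]=1-\frac{z\,E_{\alpha,2}(z)\,E_{\alpha,\alpha}(z)}{E_\alpha(z)^2},\qquad z=\lambda(2r)^\alpha .
\end{equation}
Estimates on balls alone would give $\HH^h$ only up to bounded factors, because a subset of diameter $r$ of a looptree need not lie in a ball of radius $r/2$. We show that such a set lies essentially within distance $r/2$ of a single loop, and deduce that arbitrary sets obey the same exponential bound as balls.

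\paragraph*{Comparison with random trees.}
Duquesne and Le Gall \cite{DLG} proved that the mass measure of the Brownian tree is a multiple of the Hausdorff measure with gauge $r^2\log\log(1/r)$. Duhalde \cite{Duh} identified the constant in the corresponding result for level sets, and Le Gall \cite{LG} found the exact gauge of the Brownian sphere. L\'evy trees have an exact packing measure \cite{Duq12}. On the other hand, non-Brownian stable trees have no exact Hausdorff measure with regularly varying gauge \cite{Duq10}, so that they differ from their looptrees in this respect. Extreme balls in random trees are studied in \cite{Cro,DW}. Our passage from densities to measures follows the classical scheme of \cite{RT,TT}, and we discard the points of low upper density by a counting argument like that of \cite{DLG}. Theorem~\ref{thm:spec} is modelled on the thick points of spatial Brownian motion \cite{DPRZ}.

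\paragraph*{Outline.}
Section~\ref{sec:def} recalls the definition of looptrees and introduces a stationary version. Section~\ref{sec:balls} proves \eqref{eq:law} and the tail estimates that we need. Theorems~\ref{thm:main} and~\ref{thm:lil} are proved in Sections~\ref{sec:haus} and~\ref{sec:packing}, and Theorems~\ref{thm:unif} and~\ref{thm:spec} in Section~\ref{sec:exc}. The letter $C$ denotes finite constants which may depend on the fixed parameters of a proof, but never on the scale.

\section{Stable looptrees}\label{sec:def}

\subsection{The stable process and its excursions}

We refer to \cite{Ber96} for background. Let $X=(X_t)_{t\in\R}$ be a two-sided spectrally positive stable process with $X_0=0$ and $\E[e^{-\lambda X_t}]=e^{t\lambda^\alpha}$ for $t,\lambda\ge0$. Its L\'evy measure is
\[
\Pi(d\Delta)=\frac{\alpha(\alpha-1)}{\Gamma(2-\alpha)}\,\Delta^{-\alpha-1}\,d\Delta,\qquad\Delta>0 .
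\]
We write $X^{(t)}=X_{t+\cdot}-X_t$. The first positive time $T_y$ at which $X$ hits $-y$ satisfies $\E[e^{-qT_y}]=\exp(-yq^{1/\alpha})$. By de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT},
\begin{equation}\label{eq:small}
\P\big(T_y\le\kappa_\alpha y^\alpha t^{1-\alpha}\big)=e^{-t+o(t)}\qquad(t\to\infty),
\end{equation}
and the left side does not depend on $y$.

The excursions of $(X_t)_{t\ge0}$ above its infimum, indexed by the depth $a>0$ at which they start, form a Poisson measure with intensity $da\,\n(de)$. The lifetime $\zeta$ of an excursion satisfies $\n(1-e^{-q\zeta})=q^{1/\alpha}$. The image of $\n$ under $e\mapsto c\,e(\cdot/c^\alpha)$ is $c\,\n$, and the normalized excursion has law $\n(\,\cdot\mid\zeta=1)$.

\subsection{Definition of looptrees}\label{sec:defloop}

Let $Y$ be either $X$ or an excursion $e$, and put $\Delta_s=Y_s-Y_{s-}$. Say that $s$ is an \emph{ancestor} of $t$, written $s\preccurlyeq t$, if $s\le t$ and
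\[
x_s^t:=\inf_{[s,t]}Y-Y_{s-}\ge0 .
\]
For a jump time $s$, let $\delta_s$ be the distance on the circle $\R/\Delta_s\mathbb Z$. Define a point $\pi_s(t)$ of this circle by $\pi_s(t)=x_s^t$ if $s\preccurlyeq t$, and $\pi_s(t)=0$ otherwise. Set
\begin{equation}\label{eq:d}
d(t,t')=\sum_{s:\,\Delta_s>0}\delta_s\big(\pi_s(t),\pi_s(t')\big).
\end{equation}
Only the most recent common ancestor of $t$ and $t'$ and the ancestors of exactly one of them contribute, so this is the function defined in \cite[Section 2.3]{CK}. By \cite[Lemma 2.1, Proposition 2.2]{CK}, it is a continuous pseudo-distance and
\begin{equation}\label{eq:dup}
d(t,t')\le Y_t+Y_{t'-}-2\inf_{[t,t']}Y\qquad(t<t').
\end{equation}
These facts also hold for $Y=X$, since any bounded interval lies in an excursion interval of $X^{(-m)}$ above its infimum when the integer $m$ is large. The looptree coded by $Y$ is the quotient metric space. We denote by $\p$ the projection and by $\nu$ the image of Lebesgue measure under $\p$.

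For $Y=e$ we get a compact space $\mathscr L(e)$ with root $\rho=\p(0)$, and $\La$ is the looptree coded by the normalized excursion. By \cite[Corollary 3.4]{CK} and \eqref{eq:d}, for $\n$-almost every $e$ and every $t$,
\begin{equation}\label{eq:sums}
e_t=\sum_{s\preccurlyeq t}x_s^t,\qquad d(0,t)=\sum_{s\preccurlyeq t}\min(x_s^t,\Delta_s-x_s^t).
\end{equation}
For $Y=X$ we get an unbounded space $\Li$, with origin $o=\p(0)$; see \cite{Arc20} for a related infinite looptree. It is \emph{stationary}: seen from $\p(t)$, it is the looptree coded by $X^{(t)}$, which has the law of $X$.

Each jump time $s$ gives a loop $\ell_s$ of length $\Delta_s$, on which $\pi_s$ is an isometric coordinate. The excursions of $Y$ above its running infimum, between time $s$ and the first return to $Y_{s-}$, code looptrees which are \emph{grafted} on $\ell_s$ by their roots. An excursion starting at height $Y_{s-}+a$ is grafted at coordinate $a$. The rest of the path codes a looptree grafted at coordinate $0$. Thus $\pi_s$ induces a $1$-Lipschitz map on the looptree, and
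\begin{equation}\label{eq:split}
d(x,y)=d(x,\ell_s)+\delta_s(\pi_s(x),\pi_s(y))+d(y,\ell_s)\qquad\text{if }\pi_s(x)\ne\pi_s(y).
\end{equation}

\subsection{The looptree seen from a typical point}

\begin{proposition}[Spinal decomposition]\label{prop:spine}
The jump times $s_i\preccurlyeq0$ of $X$ can be given labels $l_i>0$, which increase as $s_i$ decreases, so that the following holds with $\Delta_i=\Delta_{s_i}$ and $x_i=x_{s_i}^0$.
\begin{enumerate}
\item[(i)] The points $(l_i,\Delta_i,x_i)$ form a Poisson measure with intensity $dl\,\Pi(d\Delta)\one_{[0,\Delta]}(x)\,dx$.
\item[(ii)] Given these points, the excursions grafted on the loops $\ell_{s_i}$ at coordinates $a\notin\{0,x_i\}$ form independent Poisson measures with intensities $\one_{[0,\Delta_i]}(a)\,da\,\n(de)$. Their time intervals cover $\R$ up to a Lebesgue null set.
\end{enumerate}
\end{proposition}

\begin{proof}
The labels are the local times at the supremum of the dual process $t\mapsto-X_{(-t)-}$, and (i) is \cite[Proposition 3.1]{CK}, which goes back to \cite{Ber92}. The intervals $(X_{s_i-},X_{s_i-}+x_i)$ are disjoint and fill $\R_-$ up to a null set \cite[Lemma 3.3]{CK}. Hence the excursions grafted on the arcs $(0,x_i)$ are those of $(X_t)_{t\ge0}$ above its infimum. They have the required law and are independent of the past.

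For the other arcs, let $s_i^+$ be the time at which $X$ is minimal on $[s_i,0]$, and let $\omega_i$ be the path $X-X_{s_i-}$ on $[s_i,s_i^+]$. The $\omega_i$ are the excursions of the dual process from its supremum, read backwards. So they cover almost all negative times, and the $(l_i,\omega_i)$ form a Poisson measure with some intensity $dl\,m(d\omega)$. For $H\ge0$, we compute $\E\sum_iH(\omega_i)\exp(s_i^+)$ in two ways. The compensation formula for the dual process gives $c\,m(H)$, where $c>0$ does not depend on $H$. Summing instead over the jumps of $X$ by Mecke's formula, and then over the excursions above the infimum which follow the jump, gives
\[
\int\Pi(d\Delta)\int_0^\Delta da\;\E\big[H(\Delta+X_t;\,0\le t\le T_a)\big]\cdot\n\Big(\int_0^\zeta e^{-t}dt\Big).
\]
The last factor equals $1$. Thus under $m$, given its initial jump $\Delta$ and its terminal value $x=\Delta-a$, the path $\omega$ is a stable process started from $\Delta$ and stopped on hitting $x$. This gives (ii).
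\end{proof}

In words, a chain of loops leads from $o$ to infinity. The loop with label $l_i$ is entered at $x_i$ and left at $0$. Its distance to $o$ is $D_{l_i-}$, where
\[
D_l=\sum_{l_i\le l}\min(x_i,\Delta_i-x_i).
\]
Since $D_{l_i-}>0$ for all $i$, we have $\nu(\{o\})=0$. By stationarity and Fubini's theorem, $\nu$ has no atoms. The total mass $\sigma_l$ of the excursions grafted on the loops with labels at most $l$ is a subordinator with Laplace exponent $\int\Pi(d\Delta)\Delta(1-e^{-\Delta q^{1/\alpha}})=\alpha q^{1-1/\alpha}$. In particular,
\begin{equation}\label{eq:sigma}
\P(\sigma_l>x)\le C\,l\,x^{-(1-1/\alpha)}.
\end{equation}

\paragraph*{Reduction to the stationary looptree.}
Let $[u,v]$ be the first excursion interval of $(X_t)_{t\ge0}$ above its infimum with length larger than $1$. Put $K=\p([u,v])$ and $\rho=\p(u)$. The measured space $(K,\nu)$ is a rescaled copy of $\La$. Our four theorems are unchanged when distances are multiplied by $c$ and masses by $c^\alpha$, so it suffices to prove them for $K$. We fix an integer $N$, and all statements about $K$ are made on the event $\{v\le N\}$. By \eqref{eq:d}, the space $K$ is attached to the rest of $\Li$ at the single point $\rho$. Hence, for $x\in K$ and $r<d(x,\rho)$, the ball $B(x,r)$ is the same in $K$ and in $\Li$. The point $\rho$ is negligible for $\nu$, $\HH^h$ and $\PP^g$.

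\subsection{A net of almost typical points}

\begin{lemma}\label{lem:holder}
The diameter of $\p([0,1])\subset\Li$ has moments of all orders. Almost surely, $\p$ is locally $\beta$-H\"older for every $\beta<1/\alpha$.
\end{lemma}

\begin{proof}
Let $t>0$. In the sum \eqref{eq:d} for $d(0,t)$, a jump $s<0$ contributes only if it is some $s_i$. It then contributes at most the length of $(X_{s_i-},X_{s_i-}+x_i)\cap(\inf_{[0,t]}X,0)$. Hence
\[
d(0,t)\le-\inf_{[0,t]}X+\sum_{0<s\preccurlyeq t}(\Delta_s-x_s^t).
\]
The first term exceeds $y$ with probability at most $\P(T_y\le t)$. By stationarity, the second has the law of $\sum_{s_i>-t}(\Delta_i-x_i)$. Lay the arcs $(x_i,\Delta_i)$ end to end in the order of their labels. By Proposition~\ref{prop:spine}, the excursions grafted on the first $y$ units of length have a total lifetime distributed as $T_y$. If the last sum exceeds $y$, they all take place in $[-t,0]$. Therefore
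\[
\P(d(0,t)>2y)\le2\,\P(T_y\le t)\le2\exp(1-yt^{-1/\alpha}).
\]
So $\E[d(t,t')^p]\le C_p|t-t'|^{p/\alpha}$ for all $p\ge1$. Kolmogorov's chaining argument gives both claims.
\end{proof}

For $r\in(0,1]$, cut $\R_+$ into intervals of length $r^\alpha$, and halve each of them repeatedly until the image of every piece has diameter at most $r$. Let $\NN_r$ be the finite set of left endpoints of the pieces which lie in $[0,N]$. Every point of $\p([0,N])$ is within distance $r$ of $\p(s)$ for some $s\in\NN_r$.

\begin{lemma}[Net]\label{lem:net}
For every $p>1$ there is $C$ such that, for all $r\in(0,1]$ and all measurable $F\ge0$,
\[
\E\sum_{s\in\NN_r}F(X^{(s)})\le C\,r^{-\alpha}\,\E[F(X)^p]^{1/p}.
\]
\end{lemma}

\begin{proof}
There are at most $C2^jr^{-\alpha}$ candidate intervals of length $2^{-j}r^\alpha$. For $j\ge1$, a candidate is a piece only if the image of its parent has diameter larger than $r$. By scaling and Lemma~\ref{lem:holder}, this has probability at most $C_m2^{-jm}$ for every $m$. By H\"older's inequality and stationarity, each candidate contributes at most $(C_m2^{-jm})^{1-1/p}\,\E[F(X)^p]^{1/p}$. Choose $m$ with $m(1-1/p)>1$ and sum over $j$.
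\end{proof}

\section{The mass of a ball}\label{sec:balls}

Let $M_r(e)$ be the mass of $B(\rho,r)$ in $\mathscr L(e)$, and let $V_r$ be the mass of $B(o,r)$ in $\Li$. Put $M=M_{1/2}$ and $V=V_{1/2}$. By scaling, $V_r$ has the law of $(2r)^\alpha V$, and
\begin{equation}\label{eq:scale}
\n\big(F(M_r/(2r)^\alpha,\zeta/(2r)^\alpha)\big)=(2r)^{-1}\,\n\big(F(M,\zeta)\big).
\end{equation}

\subsection{Folding}

\begin{lemma}[Folding]\label{lem:fold}
For every bounded continuous $f:\R_+\to\R_+$,
\[
\n\Big(1-\exp\Big(-\int_0^\zeta f(2d(0,t))\,dt\Big)\Big)=\n\Big(1-\exp\Big(-\int_0^\zeta f(e_t)\,dt\Big)\Big).
\]
\end{lemma}

\begin{proof}
Let $\varphi(\Delta,a)$ be either $a$ or $2\min(a,\Delta-a)$. Fix $\varepsilon>0$ and call a jump \emph{big} if it exceeds $\varepsilon$. Let $H_k(t)$ be the sum of $\varphi(\Delta_s,x_s^t)$ over the first $k$ big ancestors $s$ of $t$ in chronological order, or over all of them if there are fewer than $k$. Put
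\[
\Psi_k(f)=\n\Big(1-\exp\Big(-\int_0^\zeta f(H_k(t))\,dt\Big)\Big).
\]
Let $t_1<\dots<t_m$ be the big jumps that have no other big ancestor. Let $\zeta_0$ be the Lebesgue measure of the set of times with no big ancestor. Each $t_j$ is a stopping time, and so is the first return to $e_{t_j-}$ after $t_j$. By the strong Markov property, given $\zeta_0$ and the $\Delta_{t_j}$, the excursions grafted on the loops $\ell_{t_j}$ form independent Poisson measures with intensity $da\,\n(de)$. Hence
\[
\Psi_{k+1}(f)=\n\Big(1-\exp\Big(-f(0)\zeta_0-\sum_{j=1}^m\int_0^{\Delta_{t_j}}\Psi_k\big(f(\varphi(\Delta_{t_j},a)+\cdot)\big)\,da\Big)\Big).
\]
Both maps $\varphi(\Delta,\cdot)$ preserve Lebesgue measure on $[0,\Delta]$, and $H_0=0$. By induction, $\Psi_k$ is the same for the two choices of $\varphi$. As $k\to\infty$ and then $\varepsilon\to0$, \eqref{eq:sums} shows that $H_k(t)$ tends to $e_t$ for the first choice and to $2d(0,t)$ for the second. We conclude by dominated convergence, since $1-\exp(-\zeta\sup f)$ is $\n$-integrable.
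\end{proof}

By a monotone limit, the lemma extends to $f=q+\lambda\one_{[0,y]}$ for $q,\lambda,y\ge0$.

\subsection{Balls around the root}

For $q\ge0$ and $\lambda\in\mathbb C$, define $w_{q,\lambda}(y)=\exp(q^{1/\alpha}y)$ for $y\le0$, and
\[
w_{q,\lambda}(y)=e^{q^{1/\alpha}y}\Big(1+\lambda\int_0^ye^{-q^{1/\alpha}z}z^{\alpha-1}E_{\alpha,\alpha}\big((q+\lambda)z^\alpha\big)\,dz\Big)\qquad(y>0).
\]
This function and its derivative in $y$ are entire in $\lambda$ and jointly continuous in $(q,\lambda,y)$. Moreover $w_{0,\lambda}(y)=E_\alpha(\lambda y^\alpha)$ for $y\ge0$.

We use the following identity of Loeffen, Renaud and Zhou \cite[Corollary 2(i)]{LRZ}, applied to $-X$, whose $q$-scale function is $z^{\alpha-1}E_{\alpha,\alpha}(qz^\alpha)$. For $q,\lambda\ge0$ and $x,y>0$,
\begin{equation}\label{eq:LRZ}
\E\Big[\exp\Big(-qT_x-\lambda\int_0^{T_x}\one_{\{x+X_t\le y\}}\,dt\Big)\Big]=\frac{w_{q,\lambda}(y-x)}{w_{q,\lambda}(y)}.
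\end{equation}

\begin{proposition}\label{prop:root}
For $q,\lambda\ge0$ and $y>0$, we have $\n\big(1-e^{-q\zeta-\lambda M_{y/2}}\big)=w_{q,\lambda}'(y)/w_{q,\lambda}(y)$.
\end{proposition}

\begin{proof}
Call the left side $U(y)$. Decompose the path in \eqref{eq:LRZ} into its excursions above the infimum. For $x\le y$, the exponential formula and Lemma~\ref{lem:fold} show that the left side of \eqref{eq:LRZ} is $\exp(-\int_0^xU(y-a)\,da)$. So $U=w'_{q,\lambda}/w_{q,\lambda}$ almost everywhere on $(0,\infty)$. This holds everywhere because $U$ is monotone and the right side is continuous.
\end{proof}

We shall also use Landau's theorem \cite[Chapter II, Theorem 5b]{Wid}: if the Laplace transform of a positive measure on $\R_+$ has a finite abscissa of convergence, then this abscissa is a singular point.

\begin{corollary}\label{cor:root}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $0<\theta<\lambda_\alpha$, then $\n(e^{\theta M}-1)<\infty$.
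\item[(ii)] If $\theta>\lambda_\alpha$, there is $A>0$ such that $\n(M>t,\ \zeta\le At)\ge e^{-\theta t}$ for all large $t$.
\item[(iii)] For $\n$-almost every $e$, $\liminf_{r\to0}M_r/g(r)>0$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\mu_q(dx)=\n(e^{-q\zeta};\,M\in dx)$ and $U_q(\lambda)=w'_{q,\lambda}(1)/w_{q,\lambda}(1)$. The function $U_q$ is meromorphic on $\mathbb C$, and
\[
\int(1-e^{-\lambda x})\,\mu_q(dx)=U_q(\lambda)-q^{1/\alpha}\qquad(\lambda\ge0).
\]
The part of the integral over $x\le1$ is entire in $\lambda$. Let $\theta_q=\sup\{\theta\ge0:\int_{x>1}e^{\theta x}\mu_q(dx)<\infty\}$. Then $U_q$ is holomorphic on $\{\operatorname{Re}\lambda>-\theta_q\}$, and by Landau's theorem it has a pole at $-\theta_q$ if $\theta_q<\infty$. The poles of $U_0(\lambda)=\alpha\lambda E_\alpha'(\lambda)/E_\alpha(\lambda)$ are the zeros of $E_\alpha$. Hence $\theta_0=\lambda_\alpha$, which gives (i).

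For (ii), fix $\theta'\in(\lambda_\alpha,\theta)$. Choose a small circle around $-\lambda_\alpha$ which lies in $\{\operatorname{Re}\lambda>-\theta'\}$ and contains no zero of $E_\alpha$. On this circle, $U_q\to U_0$ uniformly as $q\to0$. If $\theta_q\ge\theta'$ held for arbitrarily small $q>0$, the maximum principle would make $U_0$ bounded near its pole $-\lambda_\alpha$. So we can fix $q>0$ with $\theta_q<\theta'$. Let $m\ge1$ be the order of the pole of $U_q$ at $-\theta_q$. By Karamata's Tauberian theorem,
\[
\int_{(1,t]}e^{\theta_qx}\mu_q(dx)\sim c\,t^m\qquad(t\to\infty)
\]
for some $c>0$. With $b=\theta'/\theta_q>1$, the same integral over $(t,bt]$ tends to infinity. Thus $\mu_q((t,bt])\ge e^{-\theta't}$ for large $t$. Taking $A=\theta/q$, we get for large $t$
\[
\n(M>t,\ \zeta\le At)\ge\mu_q((t,\infty))-e^{-qAt}\,\n(M>1)\ge e^{-\theta t}.
\]

For (iii), note that $d(0,t)\le e_t$ by \eqref{eq:sums}, so $M_r$ is at least the time spent by $e$ in $[0,r]$. Let $r<\delta$. Apply the strong Markov property when $e$ first exceeds $\delta$, and then \eqref{eq:LRZ}:
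\[
\n\big(e^{-\lambda M_r};\ \sup e>\delta\big)\le\frac{\n(\sup e>\delta)}{E_\alpha(\lambda r^\alpha)}\le C\exp(-r\lambda^{1/\alpha}).
\]
We now use the identity
\begin{equation}\label{eq:opt}
\lambda\kappa_\alpha y^\alpha t^{1-\alpha}-y\lambda^{1/\alpha}=-t\qquad\text{for }\lambda=\Big(\frac{\alpha t}{(\alpha-1)y}\Big)^\alpha .
\end{equation}
With Markov's inequality it gives $\n(M_r\le\kappa_\alpha r^\alpha t^{1-\alpha},\ \sup e>\delta)\le Ce^{-t}$. Take $r=2^{-k}$ and $t=2\log k$, and apply the Borel--Cantelli lemma.
\end{proof}

\subsection{Balls around a typical point}

\begin{proposition}\label{prop:typ}
For $\lambda\ge0$ and $r>0$, formula \eqref{eq:law} holds. Moreover $\E[e^{-\lambda V_r}]\le1/E_\alpha(\lambda(2r)^\alpha)$.
\end{proposition}

\begin{proof}
Write $y=2r$, $w=w_{0,\lambda}$ and $S_l=2D_l$. The jumps of $S$ are $\xi_i=2\min(x_i,\Delta_i-x_i)$, and the points $(l_i,\Delta_i,\xi_i)$ have the same law as the points $(l_i,\Delta_i,x_i)$. As $a$ runs over the loop $\ell_{s_i}$, the quantity $2\delta_{s_i}(a,x_i)$ is distributed according to Lebesgue measure on $[0,\Delta_i]$. By Propositions~\ref{prop:spine} and~\ref{prop:root}, it follows that
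\[
\E[e^{-\lambda V_r}]=\E[P_\infty],\qquad\text{where}\quad P_l=\prod_{l_i\le l}\frac{w(y-S_{l_i-}-\Delta_i)}{w(y-S_{l_i-})}.
\]
Since $w$ is nondecreasing and $\xi_i\le\Delta_i$, each factor is at most $w(y-S_{l_i})/w(y-S_{l_i-})$. The function $\log w$ is $C^1$ and vanishes on $\R_-$, and $S$ is a pure jump process tending to infinity. So the product of these bounds telescopes to $1/w(y)$. This proves the inequality.

Now set $\bar w(z)=\int_0^zw$ for $z\in\R$, $G=\bar w/w$, and $\gamma=G'=1-\bar ww'/w^2$. The function $\gamma$ is $C^1$ and equals $1$ on $\R_-$. We claim that the bounded process $Z_l=\gamma(y-S_l)P_l$ is a martingale. It is a pure jump process. Its jump at $l_i$ is $P_{l_i-}J(y-S_{l_i-},\Delta_i,\xi_i)$, where
\[
J(z,\Delta,\xi)=\gamma(z-\xi)\frac{w(z-\Delta)}{w(z)}-\gamma(z).
\]
We have $J=0$ for $z\le0$, and $|J|\le C\min(\Delta,1)$ for $z\le y$ and $\xi\le\Delta$. This bound is integrable against $\Delta\,\Pi(d\Delta)$. Put
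\[
\mathcal Af(z)=\int\Pi(d\Delta)\big(f(z-\Delta)-f(z)+\Delta f'(z)\big).
\]
Using $\int_0^\Delta\gamma(z-\xi)\,d\xi=G(z)-G(z-\Delta)$, $Gw=\bar w$ and $wG'=\bar w'-Gw'$, we find
\begin{equation}\label{eq:comp}
\int\Pi(d\Delta)\int_0^\Delta J(z,\Delta,\xi)\,d\xi=\frac{G(z)\,\mathcal Aw(z)-\mathcal A\bar w(z)}{w(z)}.
\end{equation}
By Taylor's formula, $\mathcal Af(z)=\Gamma(2-\alpha)^{-1}\int_0^\infty f''(z-x)\,x^{1-\alpha}dx$. So $\mathcal A$ annihilates affine functions, and for $\beta>1$ and $z>0$ it sends $z_+^\beta/\Gamma(\beta+1)$ to $z^{\beta-\alpha}/\Gamma(\beta-\alpha+1)$. Applying this term by term to the series for $w$ and $\bar w$ gives $\mathcal Aw=\lambda w$ and $\mathcal A\bar w=\lambda\bar w$ on $(0,\infty)$. Hence \eqref{eq:comp} vanishes, and the claim follows from the compensation formula.

Consequently $\E[P_\infty]=\E[Z_\infty]=\gamma(y)$. This is \eqref{eq:law}, because $\bar w(y)=yE_{\alpha,2}(\lambda y^\alpha)$ and $w'(y)=\lambda y^{\alpha-1}E_{\alpha,\alpha}(\lambda y^\alpha)$.
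\end{proof}

\begin{corollary}\label{cor:typ}
We have $\E[e^{\theta V}]<\infty$ for every $\theta<\lambda_\alpha$, and $\P(V\le\kappa_\alpha t^{1-\alpha})\le Ce^{-t}$ for every $t>0$.
\end{corollary}

\begin{proof}
The right side of \eqref{eq:law} is meromorphic in $z$, with no pole in $(-\lambda_\alpha,\infty)$. The first claim thus follows from Landau's theorem. The second follows from $\E[e^{-\lambda V}]\le C\exp(-\lambda^{1/\alpha})$, Markov's inequality and \eqref{eq:opt}.
\end{proof}

\section{Hausdorff measure of looptrees}\label{sec:haus}

Here and in the next section we use the following form of Vitali's lemma \cite[2.8.4--2.8.6]{Fed}. Let $\mathcal V$ be a family of balls with bounded radii in a compact metric space. Suppose that each point of a set $F$ is the center of arbitrarily small balls of $\mathcal V$. Then $\mathcal V$ contains a countable family of disjoint balls $B(y_i,r_i)$ such that, for every $m$,
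\begin{equation}\label{eq:vitali}
F\subset\bigcup_{i\le m}B(y_i,r_i)\cup\bigcup_{i>m}B(y_i,5r_i).
\end{equation}

\subsection{Upper bound}

\begin{lemma}\label{lem:null}
Let $\theta>\lambda_\alpha$, and let $Q_\theta$ be the set of $x\in\p([0,N])$ such that $\nu(B(x,r))\le h(2r)/\theta$ for all small $r$. Almost surely, $\HH^h(Q_\theta)=0$.
\end{lemma}

\begin{proof}
Choose $\theta'\in(\lambda_\alpha,\theta)$ and $\eta>0$ such that $b=\theta'/(\theta(1-2\eta)^\alpha)\in(0,1)$. Put $r_k=2^{-k}$. Let $A_k$ be the event that some excursion $e$ of $(X_t)_{t\ge0}$ above its infimum starts at a depth in $(\eta r_{k+1},\eta r_k]$ and satisfies $M_{(1-2\eta)r_k}(e)>h(2r_k)/\theta$. These events are independent. By \eqref{eq:scale} and Corollary~\ref{cor:root}(ii), for large $k$ the mean number of such excursions is at least
\[
\frac\eta4\;\n\Big(M>\frac{\log\log(1/(2r_k))}{\theta(1-2\eta)^\alpha}\Big)\ge\frac\eta4\,k^{-b}.
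\]
By \eqref{eq:dup}, the root of such an excursion is within $\eta r_k$ of $o$. So $V_{(1-\eta)r_k}>h(2r_k)/\theta$ on $A_k$. It follows that, for some $c>0$ and all large $n$, the event
\[
B_n=\big\{V_{(1-\eta)r_k}\le h(2r_k)/\theta\ \text{ for all }k\in[n,2n]\big\}
\]
has probability at most $\exp(-cn^{1-b})$.

Let $\mathcal S_n$ be the set of $s\in\NN_{\eta r_{2n}}$ for which $X^{(s)}$ satisfies $B_n$. By Lemma~\ref{lem:net}, $\E[\#\mathcal S_n]\le Cr_{2n}^{-\alpha}\exp(-cn^{1-b}/2)$. Hence $\sum_nh(2\eta r_{2n})\,\#\mathcal S_n<\infty$ almost surely. If $x\in Q_\theta$, then for all large $n$ any point of the net within $\eta r_{2n}$ of $x$ belongs to $\mathcal S_n$. Thus, for every $m$, the balls $B(\p(s),\eta r_{2n})$ with $n\ge m$ and $s\in\mathcal S_n$ cover $Q_\theta$.
\end{proof}

Let $F\subset K\setminus\{\rho\}$ be a Borel set, and let $O\subset K$ be an open set containing it. Apply Vitali's lemma to $F\setminus Q_\theta$ and to the balls $B(x,r)\subset O$ with $r\le\delta$ and $h(2r)<\theta\,\nu(B(x,r))$. The selected balls satisfy $\sum_ih(2r_i)\le\theta\,\nu(O)<\infty$. The sets in \eqref{eq:vitali} have diameters at most $10\delta$, and the sum of their gauges is at most
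\[
\sum_{i\le m}h(2r_i)+5^\alpha\sum_{i>m}h(2r_i).
\]
Letting $m\to\infty$ and then $\delta\to0$ gives $\HH^h(F)\le\theta\,\nu(O)$. By outer regularity of $\nu$, and letting $\theta\downarrow\lambda_\alpha$, we get $\HH^h\le\lambda_\alpha\nu$ on $K$.

\subsection{Lower bound}

We first describe the sets of a given diameter.

\begin{lemma}\label{lem:geom}
Let $A\subset K$ be compact with diameter $D>0$, and let $\varepsilon>0$. There is a loop $\ell_s\subset K$ such that $d(z,\ell_s)\le D/2+\varepsilon$ for all $z\in A$.
\end{lemma}

\begin{proof}
Pick $x=\p(t)$ and $y=\p(t')$ in $A$ with $d(x,y)=D$. For each $s$ with $\pi_s(x)\ne\pi_s(y)$, consider the interval $(d(x,\ell_s),\,D-d(y,\ell_s))$. By \eqref{eq:split}, its length is the term of index $s$ in \eqref{eq:d}. Order these terms by following the ancestral line of $t$ down to the most recent common ancestor, and then that of $t'$ upwards. By \eqref{eq:d}, $d(x,\ell_s)$ is the sum of the terms which precede $s$. So the intervals are disjoint, and their total length is $D$. One of them therefore meets $(D/2-\varepsilon,D/2+\varepsilon)$. The corresponding loop $\ell=\ell_s$ is within $D/2+\varepsilon$ of both $x$ and $y$.

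Let $z\in A$. If $\pi_s(z)=\pi_s(x)$, then \eqref{eq:split} gives $D\ge d(z,y)=d(z,\ell)+D-d(x,\ell)$, so $d(z,\ell)\le d(x,\ell)$. The case $\pi_s(z)=\pi_s(y)$ is symmetric. In the remaining case, \eqref{eq:split} and the triangle inequality on the circle give
\[
2D\ge d(z,x)+d(z,y)\ge2d(z,\ell)+D.\qedhere
\]
\end{proof}

Fix $\eta\in(0,1)$. For $r\in(0,1]$, put $R=(\frac12+3\eta)r$. Let $\mathcal T_r$ be the following finite family of \emph{test sets} in $\Li$:
\begin{itemize}
\item the balls $B(\p(s),R)$, for $s\in\NN_{\eta r}$;
\item the sets $\{z:d(z,\ell_s)\le R,\ \delta_s(\pi_s(z),jr)\le2r\}$, for $s\in[0,N]$ with $\Delta_s>\eta r$ and integers $0\le j\le\Delta_s/r$.
\end{itemize}

\begin{lemma}\label{lem:test}
Every subset of $K$ with diameter at most $r$ is contained in a set of $\mathcal T_r$. For every $\theta\in(0,\lambda_\alpha)$,
\[
\E\sum_{T\in\mathcal T_r}\exp\Big(\frac{\theta\,\nu(T)}{(2R)^\alpha}\Big)\le Cr^{-\alpha}.
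\]
\end{lemma}

\begin{proof}
We may assume that the subset $A$ is compact and has at least two points. Apply Lemma~\ref{lem:geom} with $\varepsilon=\eta r$. If $\Delta_s\le\eta r$, then $A\subset B(\p(s),r/2+2\eta r)$, and this ball lies in a test set of the first kind. Otherwise, $\pi_s(A)$ has diameter at most $r$, and $A$ lies in a test set of the second kind.

For the sets of the first kind, the estimate follows from Corollary~\ref{cor:typ} and Lemma~\ref{lem:net}, with $p>1$ chosen so that $p\theta<\lambda_\alpha$. For the second kind we use Mecke's formula, which amounts to adding to $X$ a jump of size $\Delta$ at a fixed time. The excursions grafted on the new loop form a Poisson measure with intensity $da\,\n(de)$. Removing the jump and these excursions leaves an independent two-sided stable process. So the part of the looptree grafted at coordinate $0$ is an independent copy of $(\Li,o)$. The mass of a test set is thus at most a copy of $V_R$, plus the independent sum of $M_R(e)$ over the excursions grafted on an arc of length at most $4r$. By \eqref{eq:scale}, these sets contribute at most
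\[
N\int_{\eta r}^\infty\Pi(d\Delta)\Big(1+\frac\Delta r\Big)\cdot\E[e^{\theta V}]\cdot\exp\Big(\frac{4r}{2R}\,\n(e^{\theta M}-1)\Big).
\]
This is at most $Cr^{-\alpha}$ by Corollaries~\ref{cor:root}(i) and~\ref{cor:typ}.
\end{proof}

Fix $0<\theta_0<\theta_1<\theta_2<\lambda_\alpha$. Choose $\eta$ so small that
\[
b=\frac{\theta_1}{\theta_0(1+\eta)^\alpha(1+6\eta)^\alpha}>1,
\]
and put $r_k=(1+\eta)^{-k}$. Call $T\in\mathcal T_{r_k}$ \emph{bad} if $\nu(T)>h(r_{k+1})/\theta_0$. Apply the inequality $x\one_{\{x>t\}}\le Ce^{\theta_2x-\theta_1t}$ to $x=\nu(T)/(2R)^\alpha$, where $2R=(1+6\eta)r_k$. Lemma~\ref{lem:test} then yields
\[
\E\sum_{T\in\mathcal T_{r_k}\text{ bad}}\nu(T)\le C\exp\big(-b\log\log(1/r_{k+1})\big)\le Ck^{-b}.
\]
Let $O_m$ be the union of the bad sets over all $k\ge m$. Since $b>1$, almost surely $\nu(O_m)\to0$.

Let $m$ be large, and let $A\subset K$ have diameter in $(r_{k+1},r_k]$ with $k\ge m$. If $A$ is not contained in $O_m$, then a test set of $\mathcal T_{r_k}$ containing it is not bad. Hence
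\begin{equation}\label{eq:mdp}
\nu(A)\le h(\diam A)/\theta_0 .
\end{equation}
This also holds for singletons, since $\nu$ has no atoms. Summing over a covering, we get $\HH^h(F)\ge\theta_0\,\nu(F\setminus O_m)$ for every Borel set $F\subset K$. Let $m\to\infty$ and then $\theta_0\uparrow\lambda_\alpha$. Together with the upper bound, this proves that $\HH^h=\lambda_\alpha\nu$ on $K$.

Applied to balls, \eqref{eq:mdp} shows that $\limsup_{r\to0}\nu(B(x,r))/h(2r)\le1/\lambda_\alpha$ for $\nu$-almost every $x\in K$. The reverse inequality follows from Lemma~\ref{lem:null}, since $\HH^h$-null subsets of $K$ are $\nu$-null. This completes the proof of the first halves of Theorems~\ref{thm:main} and~\ref{thm:lil}.\qed

\section{Packing measure of looptrees}\label{sec:packing}

A $\delta$-packing of a set $F$ is a countable family of disjoint balls $B(y_i,r_i)$ with $y_i\in F$ and $r_i\le\delta$. Let $\PP^g_0(F)$ be the limit as $\delta\to0$ of the supremum of $\sum_ig(2r_i)$ over all $\delta$-packings of $F$. The packing measure is the Borel measure
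\[
\PP^g(F)=\inf\Big\{\sum_j\PP_0^g(F_j):F\subset\bigcup_jF_j\Big\}.
\]

\subsection{Upper bound}

Fix $c\in(0,\kappa_\alpha)$. Choose $\eta>0$ such that
\[
b=\Big(\frac{\kappa_\alpha}c\Big(\frac{1-\eta}{1+\eta}\Big)^\alpha\Big)^{1/(\alpha-1)}>1,
\]
and put $r_k=(1+\eta)^{-k}$. By Corollary~\ref{cor:typ} with $t=b\log\log(1/(2r_k))$, the event
\[
B_k=\{V_{(1-\eta)r_{k+1}}\le c\,g(2r_k)\}
\]
has probability at most $Ck^{-b}$. By the Borel--Cantelli lemma, $\liminf_{r\to0}V_r/g(2r)\ge c$ almost surely. By stationarity, the same bound holds at $\nu$-almost every point.

Let $\mathcal S_k$ be the set of $s\in\NN_{\eta r_{k+1}}$ for which $X^{(s)}$ satisfies $B_k$. Lemma~\ref{lem:net} with $1<p<b$ gives $\E[\#\mathcal S_k]\le Cr_k^{-\alpha}k^{-b/p}$. So $\sum_kg(2r_k)\,\#\mathcal S_k<\infty$ almost surely.

Let $F\subset K\setminus\{\rho\}$ be compact, and consider a $\delta$-packing of $F$ with $\delta<d(\rho,F)$ small. If one of its balls has radius $r\in(r_{k+1},r_k]$ and mass less than $c\,g(2r)$, then it contains $\p(s)$ for some $s\in\mathcal S_k$. Since the balls are disjoint, the sum of their gauges is at most
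\[
c^{-1}\,\nu\big(\{x:d(x,F)\le\delta\}\big)+\sum_{k:\,r_{k+1}<\delta}g(2r_k)\,\#\mathcal S_k .
\]
Letting $\delta\to0$ and $c\uparrow\kappa_\alpha$, we obtain $\PP^g(F)\le\PP_0^g(F)\le\nu(F)/\kappa_\alpha$. Since $K\setminus\{\rho\}$ is an increasing union of compact sets, $\PP^g$ is finite on $K$. By inner regularity, the bound extends to all Borel sets.

\subsection{Lower bound}

Light balls arise when a large loop passes very close to $o$. To be able to use \eqref{eq:vitali}, we also control their dilations.

\begin{lemma}\label{lem:light}
For every $c>\kappa_\alpha$ there is $C$ such that, almost surely, there are arbitrarily small $r$ with $V_r\le c\,g(2r)$ and $V_{5r}\le C\,g(2r)$.
\end{lemma}

\begin{proof}
Fix $c'\in(\kappa_\alpha,c)$. Put $b=(\kappa_\alpha/c')^{1/(\alpha-1)}<1$, and choose $\varepsilon>0$ with $(1+\varepsilon)b+2\varepsilon<1$. Set
\[
r_k=\exp(-k^{1+\varepsilon}),\qquad\tau_k=r_k^{\alpha-1}k^{-\varepsilon},\qquad g_k=g(2r_k).
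\]
Call a loop $\ell_{s_i}$ of Proposition~\ref{prop:spine} \emph{$k$-good} if the following three conditions hold:
\begin{itemize}
\item $\min(x_i,\Delta_i-x_i)>5r_k$;
\item the excursions grafted within distance $r_k$ of $x_i$ have total mass at most $c'g_k$;
\item those grafted at a distance in $(r_k,5r_k]$ from $x_i$ have total mass at most $C'g_k$.
\end{itemize}
The first condition occurs at rate $\int\Pi(d\Delta)(\Delta-10r_k)_+$, a constant times $r_k^{1-\alpha}$, per unit of label. Given that it holds, the two masses are independent copies of $T_{2r_k}$ and $T_{8r_k}$. Note that $\log\log(1/(2r_k))\sim(1+\varepsilon)\log k$. By \eqref{eq:small}, the second condition has probability $k^{-(1+\varepsilon)b+o(1)}$. If $C'$ is chosen large enough, the third has probability at least $k^{-\varepsilon}$ for large $k$.

Let $A_k$ be the event that, among the loops with labels in $(\tau_{k+1},\tau_k]$, at least one is $k$-good, and those which are not $k$-good carry a total mass at most $(c-c')g_k/2$. These two requirements are independent, as they concern disjoint parts of a Poisson measure. The probability of the second tends to $1$ by \eqref{eq:sigma}, because $\tau_kg_k^{-(1-1/\alpha)}\to0$. Since $\tau_{k+1}/\tau_k\to0$, we get
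\[
\P(A_k)\ge k^{-(1+\varepsilon)b-2\varepsilon+o(1)}.
\]
The events $A_k$ are independent, so infinitely many of them occur. Moreover $r_{k+1}/r_k\le\exp(-k^\varepsilon)$. By \eqref{eq:sigma} and the Borel--Cantelli lemma, almost surely $\sigma_{\tau_{k+1}}\le(c-c')g_k/2$ for all large $k$.

Take $k$ large such that $A_k$ occurs, and consider the first $k$-good loop with label in $(\tau_{k+1},\tau_k]$. The earlier loops carry a total mass at most $(c-c')g_k$. The later ones are at distance more than $5r_k$ from $o$. Hence $V_{r_k}\le c\,g_k$ and $V_{5r_k}\le(c+C')g_k$.
\end{proof}

Fix $c>\kappa_\alpha$. By stationarity, the set $K_c$ of points of $K\setminus\{\rho\}$ at which the conclusion of Lemma~\ref{lem:light} holds has full $\nu$-measure in $K$. With the previous subsection, this proves the second half of Theorem~\ref{thm:lil}.

Let $F\subset K_c$ be any set and $\delta>0$. Apply Vitali's lemma to the balls of radius at most $\delta$, centered in $F$, which satisfy the two bounds of Lemma~\ref{lem:light}. This gives a $\delta$-packing of $F$ such that the outer measure $\nu^*(F)$ satisfies, for every $m$,
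\[
\nu^*(F)\le c\sum_{i\le m}g(2r_i)+C\sum_{i>m}g(2r_i).
\]
Whether or not the series converges, it follows that $\nu^*(F)\le c\sum_ig(2r_i)$. So $\PP_0^g(F)\ge\nu^*(F)/c$. By subadditivity of $\nu^*$, we get $\PP^g(A)\ge\nu(A)/c$ for every Borel set $A\subset K$. Letting $c\downarrow\kappa_\alpha$ completes the proof of Theorem~\ref{thm:main}.\qed

\section{Exceptional balls}\label{sec:exc}

\subsection{Counting heavy and light balls}

For $a>0$, say that a ball $B=B(x,r)$ of $\Li$ is \emph{$a$-heavy} or \emph{$a$-light} if, respectively,
\[
\nu(B)\ge\lambda_\alpha^{-1}(2r)^\alpha\,a\log(1/r)\qquad\text{or}\qquad\nu(B)\le\kappa_\alpha(2r)^\alpha\big(a\log(1/r)\big)^{1-\alpha}.
\]
In this section $r_k=(1+\eta)^{-k}$.

\begin{lemma}\label{lem:few}
Let $0<b<a$, and let $\eta>0$ be small enough. Almost surely, for all large $k$, the centers $x\in\p([0,N])$ of the $a$-heavy and $a$-light balls with radius in $(r_{k+1},r_k]$ can be covered by at most $r_k^{b-\alpha}$ balls of radius $r_k$.
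\end{lemma}

\begin{proof}
Let $x$ be such a center, and let $s\in\NN_{\eta r_{k+1}}$ satisfy $d(x,\p(s))\le\eta r_{k+1}$. Then $X^{(s)}$ satisfies
\[
V_{(1+\eta)r_k}\ge\lambda_\alpha^{-1}(2r_{k+1})^\alpha a\log(1/r_k)\quad\text{or}\quad V_{(1-\eta)r_{k+1}}\le\kappa_\alpha(2r_k)^\alpha\big(a\log(1/r_k)\big)^{1-\alpha}.
\]
Fix $b<b'<b''<a$. If $\eta$ is small, this event has probability $O(r_k^{b''})$ for $X$, by Corollary~\ref{cor:typ}. By Lemma~\ref{lem:net}, the mean number of such $s$ is $O(r_k^{b'-\alpha})$. Conclude by Markov's inequality and the Borel--Cantelli lemma.
\end{proof}

\begin{lemma}\label{lem:many}
Let $0<a<b<\alpha$ and $\eta>0$. Almost surely, for all large $k$, every subinterval of $[0,N]$ of length $r_k^{\alpha-b}$ contains times $t$ and $t'$ such that $B(\p(t),r_k)$ is $a$-heavy and $B(\p(t'),r_k)$ is $a$-light.
\end{lemma}

\begin{proof}
Fix $a'\in(a,b)$, write $r=r_k$, and cut time into windows of length $\delta=r^\alpha\log^2(1/r)$. For each of the two kinds of balls, we give an event which depends only on the increments of $X$ in a window, has probability at least $r^{a'}$ for small $r$, and provides the required time in that window. This is enough. Indeed, an interval of length $r^{\alpha-b}$ contains $m$ consecutive windows, with $m=r^{-b+o(1)}$. The probability that some $m$ consecutive windows in $[0,N]$ all fail is at most $(N/\delta)\exp(-mr^{a'})$, which is summable in $k$. By stationarity, we only consider the window $[0,\delta]$.

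\emph{Heavy balls.} Put $L=\lambda_\alpha^{-1}a\log(1/r)$, and fix $\theta\in(\lambda_\alpha,\lambda_\alpha a'/a)$. With $A$ as in Corollary~\ref{cor:root}(ii), let
\[
\mathcal G=\{e:M_r>L(2r)^\alpha,\ \zeta\le AL(2r)^\alpha\}.
\]
Then $r\,\n(\mathcal G)\ge\frac12r^{a\theta/\lambda_\alpha}$ by \eqref{eq:scale}. With probability $1-e^{-r\n(\mathcal G)}$, some excursion above the infimum starting at depth at most $r$ belongs to $\mathcal G$. Independently, with probability at least $\P(T_r\le\delta/2)$, which tends to $1$, the excursions outside $\mathcal G$ starting at these depths have total lifetime at most $\delta/2$. If both events occur and $r$ is small, the first excursion in $\mathcal G$ ends before time $\delta$. So, with probability at least $r^{a'}$, an excursion in $\mathcal G$ is completed within the window. Its root is the center of an $a$-heavy ball.

\emph{Light balls.} With probability bounded away from $0$, the first positive time $s$ at which $X$ jumps by more than $2r$ is at most $r^\alpha$. By the strong Markov property and \eqref{eq:small}, with conditional probability $r^{a+o(1)}$ the process then reaches $X_s-2r$ at a time $s'$ with
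\[
s'-s\le\kappa_\alpha(2r)^\alpha(a\log(1/r))^{1-\alpha}.
\]
In this case $s'\le\delta$ for small $r$. Let $t'\in[s,s']$ be the first time at which $X$ reaches $X_s-r$. Then $\p(t')$ is the point of $\ell_s$ with coordinate $\Delta_s-r$. By \eqref{eq:split}, apart from two points, $B(\p(t'),r)$ only contains points whose $\pi_s$-coordinate lies in $(\Delta_s-2r,\Delta_s)$. These points are coded by times in $[s,s']$, so the ball is $a$-light.
\end{proof}

\subsection{Heaviest and lightest balls}

By continuity of $\p$, we can fix a nontrivial compact interval $I\subset(u,v)$ whose image avoids $\rho$. Small balls centered in $\p(I)$ are the same in $K$ and in $\Li$.

\begin{proof}[Proof of Theorem~\ref{thm:unif}]
Apply Lemma~\ref{lem:many} inside $I$, and use the monotonicity of masses between consecutive radii $r_k$. Let $a\uparrow\alpha$ and $\eta\downarrow0$. This shows that the first ratio in the theorem has lower limit at least $\alpha/\lambda_\alpha$, and that the second has upper limit at most $\kappa_\alpha\alpha^{1-\alpha}$.

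Now let $a>\alpha$. By Lemma~\ref{lem:few} with $b\in(\alpha,a)$, no sufficiently small ball of $\Li$ centered in $K$ is $a$-heavy or $a$-light. Balls of $K$ are contained in those of $\Li$, so the first limit follows by letting $a\downarrow\alpha$. For the second, let $\varepsilon\in(0,1)$ and $x\in K$. If $d(x,\rho)>(1-\varepsilon)r$, the ball of $K$ with center $x$ and radius $r$ contains the ball $B(x,(1-\varepsilon)r)$ of $\Li$, which is not $a$-light. Otherwise, it contains the ball of $K$ with center $\rho$ and radius $\varepsilon r$. By Corollary~\ref{cor:root}(iii), the mass of this ball is at least a positive multiple of $g(\varepsilon r)$, which is much larger than $r^\alpha(\log(1/r))^{1-\alpha}$. Let $a\downarrow\alpha$ and $\varepsilon\downarrow0$.
\end{proof}

\subsection{Thick and thin points}

\begin{proof}[Proof of Theorem~\ref{thm:spec}]
Both sets decrease with $a$, so it is enough to treat a fixed $a$. For every $a'<a$, a point of either set other than $\rho$ is the center of arbitrarily small $a'$-heavy or $a'$-light balls. By Lemma~\ref{lem:few}, both dimensions are at most $\alpha-b$ for every $b<a'$. Hence they are at most $\alpha-a$.

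For the lower bound, we first check that
\begin{equation}\label{eq:dim}
\dim_H\p(F)\ge\alpha\dim_HF\qquad\text{for every }F\subset I.
\end{equation}
Let $\varepsilon>0$ and let $r$ be small. Cut time into intervals of length $r^{\alpha+\varepsilon}$. By Lemma~\ref{lem:holder}, those which meet $I\cap\p^{-1}(B(x,r))$ are mapped into $B(x,2r)$. By Theorem~\ref{thm:unif}, there are at most $r^{-2\varepsilon}$ of them. Pulling back coverings of $\p(F)$ then gives $\dim_HF\le(\dim_H\p(F)+2\varepsilon)/(\alpha+\varepsilon)$, and \eqref{eq:dim} follows.

We use the mass transference principle \cite{Jaf,BV} in the following form. Suppose that $t_n\in I$, that $\varepsilon_n\to0$, and that every point of $I$ lies in infinitely many intervals $[t_n-\varepsilon_n,t_n+\varepsilon_n]$. Then, for $\tau>1$, the points lying in infinitely many intervals $[t_n-\varepsilon_n^\tau,t_n+\varepsilon_n^\tau]$ form a set of Hausdorff dimension at least $1/\tau$.

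Fix $b\in(a,\alpha)$, $\varepsilon>0$ and $\eta=1$. By Lemma~\ref{lem:many}, for each large $k$ there is a finite set $I_k\subset I$ such that $B(\p(t),r_k)$ is $a$-heavy for all $t\in I_k$, and every point of $I$ is within $2r_k^{\alpha-b}$ of $I_k$. Put $\tau=(\alpha+\varepsilon)/(\alpha-b)$. Let $F\subset I$ be the set of times which are within $2^\tau r_k^{\alpha+\varepsilon}$ of $I_k$ for infinitely many $k$. Then $\dim_HF\ge1/\tau$.

By Lemma~\ref{lem:holder}, each $x\in\p(F)$ is at distance $o(r_k)$ from $\p(I_k)$ along a subsequence. So a ball $B(x,r_k+o(r_k))$ contains an $a$-heavy ball of radius $r_k$, and $x$ belongs to the first set of the theorem. By \eqref{eq:dim}, this set has dimension at least $\alpha(\alpha-b)/(\alpha+\varepsilon)$. Let $b\downarrow a$ and $\varepsilon\downarrow0$. The same argument with light balls, now using that a ball $B(x,r_k-o(r_k))$ is contained in an $a$-light ball of radius $r_k$, applies to the second set.
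\end{proof}

\begin{thebibliography}{99}

\bibitem{Arc20} E.~Archer, Infinite stable looptrees, \emph{Electron. J. Probab.} 25 (2020); arXiv:1902.01717.

\bibitem{Arc21} E.~Archer, Brownian motion on stable looptrees, \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 57 (2021); arXiv:1902.01713.

\bibitem{BV} V.~Beresnevich and S.~Velani, A mass transference principle and the Duffin--Schaeffer conjecture for Hausdorff measures, \emph{Ann. of Math.} 164 (2006), 971--992.

\bibitem{Ber92} J.~Bertoin, An extension of Pitman's theorem for spectrally positive L\'evy processes, \emph{Ann. Probab.} 20 (1992), 1464--1483.

\bibitem{Ber96} J.~Bertoin, \emph{L\'evy Processes}, Cambridge University Press, 1996.

\bibitem{BGT} N.~H. Bingham, C.~M. Goldie and J.~L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1989.

\bibitem{Cro} D.~A. Croydon, Volume growth and heat kernel estimates for the continuum random tree, \emph{Probab. Theory Related Fields} 140 (2008), 207--238.

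\bibitem{CK} N.~Curien and I.~Kortchemski, Random stable looptrees, \emph{Electron. J. Probab.} 19 (2014), no.~108, 1--35.

\bibitem{CMR} N.~Curien, G.~Miermont and A.~Riera, The scaling limit of planar maps with large faces, arXiv:2501.18566.

\bibitem{DPRZ} A.~Dembo, Y.~Peres, J.~Rosen and O.~Zeitouni, Thick points for spatial Brownian motion: multifractal analysis of occupation measure, \emph{Ann. Probab.} 28 (2000), 1--35.

\bibitem{Duh} X.~Duhalde, Uniform Hausdorff measure of the level sets of the Brownian tree, arXiv:1407.5563.

\bibitem{Duq10} T.~Duquesne, Packing and Hausdorff measures of stable trees, in \emph{L\'evy Matters I}, Lecture Notes in Math. 2001, Springer, 2010, 93--136.

\bibitem{Duq12} T.~Duquesne, The exact packing measure of L\'evy trees, \emph{Stochastic Process. Appl.} 122 (2012); arXiv:1008.0192.

\bibitem{DLG} T.~Duquesne and J.-F. Le~Gall, The Hausdorff measure of stable trees, \emph{ALEA} 1 (2006), 393--415.

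\bibitem{DW} T.~Duquesne and G.~Wang, Exceptionally small balls in stable trees, arXiv:1111.3465.

\bibitem{Fed} H.~Federer, \emph{Geometric Measure Theory}, Springer, 1969.

\bibitem{GKMR} R.~Gorenflo, A.~A. Kilbas, F.~Mainardi and S.~V. Rogosin, \emph{Mittag-Leffler Functions, Related Topics and Applications}, Springer, 2014.

\bibitem{Jaf} S.~Jaffard, On lacunary wavelet series, \emph{Ann. Appl. Probab.} 10 (2000), 313--329.

\bibitem{KM} I.~Kortchemski and C.~Marzouk, Random L\'evy looptrees and L\'evy maps, \emph{Ann. Appl. Probab.} 35 (2025), 3973--4029.

\bibitem{LG} J.-F. Le~Gall, The volume measure of the Brownian sphere is a Hausdorff measure, \emph{Electron. J. Probab.} 27 (2022), no.~113, 1--28.

\bibitem{LRZ} R.~L. Loeffen, J.-F. Renaud and X.~Zhou, Occupation times of intervals until first passage times for spectrally negative L\'evy processes, \emph{Stochastic Process. Appl.} 124 (2014); arXiv:1207.1592.

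\bibitem{RT} C.~A. Rogers and S.~J. Taylor, Functions continuous and singular with respect to a Hausdorff measure, \emph{Mathematika} 8 (1961), 1--31.

\bibitem{TT} S.~J. Taylor and C.~Tricot, Packing measure, and its evaluation for a Brownian path, \emph{Trans. Amer. Math. Soc.} 288 (1985), 679--699.

\bibitem{Wid} D.~V. Widder, \emph{The Laplace Transform}, Princeton University Press, 1941.

\end{thebibliography}

\end{document}
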